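\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,booktabs}
\usepackage{natbib}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bt}{\bar\tau}

\begin{document}

\title[Which Standards of Excellence Can Be Implemented?]{Endogenous Cutoffs in Centralized Admissions: Which Standards of Excellence Can Be Implemented?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can the minimum score for a reserved position be tied to the realized competition without breaking a centralized admissions market? India and China have both used such cutoffs, and existing theory favors replacing them with cutoffs fixed in advance. We consider every cutoff that depends monotonically on the scores of the open class and of the best rejected applicant. Lawful matchings are guaranteed to exist if and only if adding a score to this list never raises the effective cutoff, and a strategy-proof mechanism then finds one. The procedure of Jawaharlal Nehru University fails this test. A cutoff tied to the last open admission, de-reserved positions included, passes it. We also characterize the cutoffs that remain implementable when merit-optimality is required. Finally, however the Supreme Court's ten-mark limit is benchmarked, only one rule, up to ties, is both merit-efficient and substitutable. It gives a ten-mark bonus to as many applicants as there are reserved positions.
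\end{abstract}
\maketitle

\section{Introduction}

A reserve system limits \textit{how many} applicants may be admitted ahead of others with higher scores. Policymakers often also wish to limit \textit{how large} the score difference may be. A minimum score announced before applications arrive does this poorly. On a scale of 100, it guarantees a difference of at most ten marks in every applicant pool only if it is at least 90, which would empty most reserves. The natural alternative lets the minimum move with the competition. Eligibility then depends on the assignment, and the assignment depends on eligibility.

\citet{AT26} study this circularity for a single institution under Indian law. Each endogenous cutoff they examine wastes positions, contradicts other legal requirements, or violates substitutability, and they conclude in favor of exogenous cutoffs. Their analysis leaves open whether endogeneity itself is at fault. We show that it is not, and we determine exactly which cutoffs a centralized market can sustain.

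\subsection{Institutional and Legal Background}
We follow the account in \citet{AT26}. Under \textit{Indra Sawhney} (1992), open-category positions go to the highest scorers. Positions reserved for Scheduled Castes (SC), Scheduled Tribes (ST), and Other Backward Classes (OBC) are provided in addition to whatever these groups win in the open category. \textit{Ashoka Kumar Thakur} (2008) and the order clarifying it added two directives for central educational institutions. The OBC cutoff should stay within ten marks of the open cutoff, and OBC positions that remain empty should be \textbf{de-reserved}, that is, filled on merit.

The open cutoff was not defined. Jawaharlal Nehru University (JNU) took it to be the lowest score in an \textit{original} open position. A second reading takes the lowest score in \textit{any} open position, de-reserved ones included. \textit{P.V. Indiresan} (2011) rejected JNU's practice and required a qualifying mark announced in advance.

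The same problem arises in China, where high schools reserve seats for each middle school. Some cities forbid reserved admissions more than a fixed margin below the lowest open admission, and there is a trend toward dropping this requirement \citep{HZ26}.

\section*{Overview of Results}

We model a \textbf{standard} as any monotone function that computes a cutoff from the scores of the open class and the best rejected applicant. The model allows any number of reserve categories with or without de-reservation. At a single institution, every standard can be met, and there is an optimal way to meet it (Theorem~\ref{thm:opt}). The differences among standards appear in the market, where we obtain three main results.

First, a standard guarantees a lawful matching if and only if it is \textbf{anchored}: adding a score never raises the effective cutoff. For anchored standards, deferred acceptance (DA) with backward transfers is lawful and strategy-proof (Theorem~\ref{thm:main}). This reverses the ranking of the two endogenous readings in \citet{AT26}. The JNU reading, which they show to be feasible at one institution, can leave a market with no lawful matching. The second reading, for which they prove an impossibility theorem, becomes implementable once a rejected applicant is tested against the cutoff that would apply if she were admitted.

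Second, optimal assignments can be sustained in the market if and only if the standard is anchored and its effective cutoff ignores the scores in the original open positions (Theorem~\ref{thm:merit}). Exogenous cutoffs are a small part of this class.

Third, we drop all restrictions on how the benchmark for the ten-mark limit is computed. It may be any number between the best rejected score and the top score, chosen anew in each pool. Merit-efficiency and substitutability still leave a single rule, up to ties (Theorem~\ref{thm:bonus}). This \textbf{bonus rule} compares each beneficiary with the best rejected applicant. It extends to category-specific margins and to horizontal reservations (Proposition~\ref{prop:hor}).

Section~\ref{sec:model} sets up the model and Section~\ref{sec:axioms} states the axioms. Sections~\ref{sec:main}--\ref{sec:bonus} present the three main results. Section~\ref{sec:lit} reviews related work and Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

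\section{Preliminaries}\label{sec:model}

There is a finite set $\mathcal R$ of reserve categories. An institution has $q^o\ge1$ original open positions and $q^r\ge 0$ positions for each $r\in\mathcal R$. It treats each reserve category, and its positions, as either \textbf{hard} or \textbf{soft}. Soft positions are subject to a cutoff and are de-reserved when unfilled. Hard positions are subject to neither provision. In \citet{AT26}, OBC is the only soft category. We write
\[
q=\sum_{r\text{ soft}}q^r\qquad\text{and}\qquad Q=q^o+q .
\]

Applicant $i$ has a category $t(i)\in\mathcal R\cup\{g\}$, where $g$ is the general category, and a score $\theta(i)\in\mathbb R$. Every combination of category and score is possible. A \textbf{pool} is a finite set of applicants with distinct scores. For a pool $E$, let $E_k$ be its $k$ highest-scoring members (all of $E$ if $|E|<k$), and let $E[v]$ be the number of its members who score at least $v$.

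\subsection{Assignments and Choice Rules}
An \textbf{assignment} for a pool gives each applicant $i$ at most one position. The position is original open ($o$), de-reserved ($d$), or of her own reserve category $t(i)$. At most $q^o$ applicants hold $o$ positions, at most $q^r$ hold category-$r$ positions, and at most $q$ hold soft or $d$ positions. The holders of $o$ and $d$ positions form the \textbf{open class}. Applicants without a position are \textbf{rejected}.

An \textbf{assignment rule} selects an assignment for every pool $A$. Its \textbf{choice rule} $C$ records the admitted set $C(A)$. A choice rule is \textbf{substitutable} if $A\setminus C(A)\subseteq A'\setminus C(A')$ whenever $A\subseteq A'$. It is \textbf{size monotonic} if $|C(A)|\le|C(A')|$ whenever $A\subseteq A'$. We call it \textbf{DA-compatible} if it has both properties.

\subsection{Merit Comparison}
As in \citet{Gale68}, a set $E$ \textbf{merit-dominates} $E'$ if $E[v]\ge E'[v]$ for every $v$. Equivalently, $E$ is at least as large as $E'$ and scores weakly higher rank by rank. Two subsets of a pool that merit-dominate each other are equal, and domination is \textbf{strict} if the sets differ. Assignments are compared through their admitted sets.

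\subsection{Centralized Markets}
A \textbf{market} consists of finitely many institutions and applicants. Each applicant strictly ranks the institutions and being unmatched. Institutions may differ in their capacities, soft categories, and cutoffs, and they may use different scores. A \textbf{matching} $\mu$ sends each applicant to an institution she finds acceptable or leaves her unmatched. The \textbf{demand} for institution $s$ is
\[
D_s(\mu)=\{i: i\text{ weakly prefers } s \text{ to }\mu(i)\}.
\]
Following \citet{DIY25}, we extend requirements on assignments to matchings through demand. A matching meets a requirement at $s$ if $\mu(s)$ is the admitted set of an assignment for the pool $D_s(\mu)$ that meets it.

A \textbf{mechanism} selects a matching for each preference profile. It is \textbf{strategy-proof} if no applicant ever gains by misreporting her preferences. We use the following known facts about markets in which every choice rule $C_s$ is DA-compatible. Removing rejected applicants does not change a choice \citep{AS13}. A matching is therefore stable if and only if
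\begin{equation}\label{eq:stable}
\mu(s)=C_s(D_s(\mu))\quad\text{for every } s.
\end{equation}
Applicant-proposing DA is stable and strategy-proof \citep{HM05}, and it is the only such mechanism \citep{HK17}.

\section{Cutoff Standards as Axioms}\label{sec:axioms}

The first four axioms do not involve cutoffs. They are those of \citet{AT26}, stated for any number of soft categories.

\begin{definition}\label{def:basic}
An assignment for $A$ satisfies the \textbf{basic axioms} if the following hold.
\begin{enumerate}
\item \textbf{Over-and-above (OA).} The $o$ positions are held by $A_{q^o}$.
\item \textbf{Within-category fairness (WCF).} No rejected applicant outscores a member of the open class or a holder of a position of her own category.
\item \textbf{Quota-filling.} If a member of a hard category $r$ is rejected, then $q^r$ applicants hold category-$r$ positions.
\item \textbf{De-reservation.} If anyone is rejected, then $q$ applicants hold soft or $d$ positions.
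\end{enumerate}
\end{definition}

\subsection{Standards}
When an assignment rejects someone, its \textbf{reference set} consists of the scores of the open class and the score of the best rejected applicant. If some soft position is held, this set has between $q^o+1$ and $Q$ elements.

\begin{definition}\label{def:standard}
A \textbf{standard} is a real-valued function $\tau$ on the sets $Z\subset\mathbb R$ with $q^o+1\le|Z|\le Q$ such that, within this domain,
\begin{enumerate}
\item[(S1)] $\tau(Z)\le\tau(Z')$ if $|Z|=|Z'|$ and $Z'$ is weakly higher rank by rank;
\item[(S2)] $\tau(Z\cup\{z\})\le\tau(Z)$ if $z<\min Z$.
\end{enumerate}
\end{definition}

Thus stronger competition does not lower the cutoff, and reaching further down the merit list does not raise it. We apply $\tau$ to a set of applicants by applying it to their scores. For a margin $\lambda>0$, the following are standards.
\begin{center}
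\begin{tabular}{ll}
\toprule
Standard & $\tau(Z)$\\
\midrule
Exogenous & a constant\\
JNU & ($q^o$th highest element of $Z$) $-\ \lambda$\\
Class average & (mean of $Z\setminus\{\min Z\}$) $-\ \lambda$\\
Last admitted & (second lowest element of $Z$) $-\ \lambda$\\
Best rejected & $\min Z-\lambda$\\
\bottomrule
\end{tabular}
\end{center}

\begin{definition}\label{def:lawful}
An assignment with open class $X$ is \textbf{lawful} for $\tau$ if it satisfies the basic axioms and, whenever it rejects someone,\footnote{If nobody is rejected, a cutoff affects only labels, since every soft position can be relabeled as a $d$ position.} the following two conditions.
\begin{enumerate}
\item \textbf{Compliance.} Every holder of a soft position scores at least $\tau(Z)$, where $Z$ is the reference set.
\item \textbf{Quota-filling subject to the standard (QFS).} If a member $i$ of a soft category $r$ is rejected and fewer than $q^r$ applicants hold category-$r$ positions, then $\theta(i)<\tau(X)$.
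\end{enumerate}
A matching is lawful if it is lawful at every institution.
\end{definition}

In the situation described by QFS, some $d$ position is held, so $\tau(X)$ is defined. Suppose that $i$ reclaimed a position from the lowest $d$ holder. That holder would become the best rejected applicant, and the new reference set would be $X$. QFS therefore tests $i$ against \textit{the cutoff that would be in force once she is admitted}.

\begin{remark}\label{rem:imp}
For the exogenous and JNU standards, $\tau(X)=\tau(Z)$, and the two conditions are the usual eligibility requirements. The impossibility theorem of \citet[Theorem 2]{AT26} uses the number $\min_{i\in X}\theta(i)-\lambda$ in both conditions. This amounts to compliance for the last-admitted standard together with QFS for the best-rejected standard. Their theorem shows that these two standards cannot be imposed at once. We will see that each can be implemented on its own.
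\end{remark}

\subsection{The Forward Transfer Rule}
For a pool $E$, take the $q^r$ highest-scoring members of each reserve category $r$, or all of them if there are fewer. Let $H(E)$ collect those from hard categories and $K(E)$ those from soft categories. Let $N(E)$ be the rest of $E$. We call the members of $K(E)$ \textbf{claimants} and the members of $N(E)$ \textbf{challengers}.

Given a pool $A$, put $O=A_{q^o}$. Let $H$, $K$, and $N$ be the sets just defined for $E=A\setminus O$, and let $B=K\cup N$. For $0\le m\le|K|$, the assignment $\eta_m$ is computed as follows.

\smallskip
\noindent\textbf{Stage 1.} Give the $o$ positions to $O$.

\noindent\textbf{Stage 2.} Give each member of $H\cup K_m$ a position of her category.

\noindent\textbf{Stage 3.} Give $d$ positions to $(B\setminus K_m)_{q-m}$.
\smallskip

The \textbf{forward transfer rule} $\eta^F$ selects $\eta_m$ for the largest $m$ at which compliance holds. Compliance is vacuous at $m=0$, so the rule is well defined. Let $C^F$ be its choice rule. For the exogenous and JNU standards, $C^F$ is the choice rule of the rules $\eta^{FT}$ and $\eta^{JNU}$ of \citet{AT26}, respectively.

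\begin{definition}
A lawful assignment is \textbf{optimal} if no lawful assignment fills more soft positions, and it merit-dominates every lawful assignment that fills equally many.\footnote{Reservation comes first because an institution could otherwise defeat it by relabeling. Take one open, one SC, and one OBC position under the best-rejected standard with $\lambda=10$. Let the general scores be 100 and 90, the SC scores 99 and 89, and the OBC score 85. The OBC applicant can lawfully be admitted. Placing the SC applicant with score 99 in a $d$ position raises the cutoff to 89 and excludes her.} A matching is optimal if it is optimal at every institution.
\end{definition}

\begin{theorem}\label{thm:opt}
For every standard and every pool $A$, the assignment $\eta^F(A)$ is lawful and optimal. Every optimal assignment admits the set $C^F(A)$.
\end{theorem}

\section{Implementable Standards}\label{sec:main}

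A cutoff matters only for applicants admitted ahead of someone with a higher score. We therefore define the \textbf{effective cutoff}
\[
\bt(Z)=\min\{\tau(Z),\min Z\},
\]
which also satisfies (S1) and (S2).

\begin{definition}
A standard is \textbf{anchored} if $\bt(Z\cup\{x\})\le\bt(Z)$ for every $Z$ with $q^o+1\le |Z|\le Q-1$ and every $x\notin Z$.
\end{definition}

Condition (S2) gives this inequality when $x$ is a new lowest score. Anchoring requires it for high scores too. A statistic counted from the bottom of the list passes this test, while one counted from the top generally fails it.

\subsection{The Backward Transfer Rule}
We adapt the backward transfers of \citet{AT23} to a moving cutoff. If $|A|\le Q$, admit everyone, with $A_{q^o}$ in $o$ positions and the others in $d$ positions. Otherwise, say that a level $k\in\{q^o,\dots,Q\}$ \textbf{passes} if $k=Q$ or if at least $Q-k$ members of $K(A\setminus A_k)$ score at least $\tau(A_{k+1})$.

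\smallskip
\noindent\textbf{Stage 1.} Find the lowest level $k$ that passes.

\noindent\textbf{Stage 2.} Give $o$ positions to $A_{q^o}$ and $d$ positions to the rest of $A_k$.

\noindent\textbf{Stage 3.} Give each member of $H(A\setminus A_k)$ and of $K(A\setminus A_k)_{Q-k}$ a position of her category.
\smallskip

We denote this rule by $\eta^B$ and its choice rule by $C^B$.

\subsection{Characterization}

\begin{theorem}\label{thm:main}
For an institution $s$ with standard $\tau$, the following are equivalent.
\begin{enumerate}
\item[(i)] A lawful matching exists in every market made up of $s$ and institutions with exogenous standards.
\item[(ii)] The standard $\tau$ is anchored.
\item[(iii)] The choice rule $C^B$ is DA-compatible.
\end{enumerate}
If every institution has an anchored standard, then DA with the rules $C^B$ is a lawful and strategy-proof mechanism.
\end{theorem}

Statement (i) imposes no precedence order, optimality, or incentive requirement. When anchoring fails, no redesign of the procedure can help, because there may be no lawful outcome to select. The market constructed in the proof has three institutions and a common examination. The following example shows the construction when all three use the JNU standard.

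\begin{example}\label{ex:jnu}
Let $\lambda=10$. The capacities $(q^o,q^{OBC})$ of $s_0$, $s_1$, and $s_2$ are $(1,2)$, $(1,0)$, and $(1,1)$.
\[
\begin{array}{c|c|c|l}
\text{Applicant}&\text{Category}&\text{Score}&\text{Acceptable, best first}\\ \hline
i_1&g&100&s_2\\
i_2&g&99&s_2,\ s_0\\
i_3&g&96&s_0\\
i_4&g&95&s_0,\ s_1\\
i_5&OBC&94&s_1,\ s_2\\
i_6&OBC&88&s_0\\
i_7&OBC&87&s_0
\end{array}
\]
Suppose that $i_4$ is matched to $s_0$. Then $i_5$ obtains $s_1$, and $i_2$ obtains the de-reserved position at $s_2$. The cutoff at $s_0$ is $86$, so $s_0$ must admit $i_3$, $i_6$, and $i_7$. No room is left for $i_4$.

Suppose that $i_4$ is not matched to $s_0$. Then she obtains $s_1$, applicant $i_5$ takes the OBC position at $s_2$, and $i_2$ demands $s_0$. The cutoff at $s_0$ is $89$, so both OBC positions are de-reserved and one of them must go to $i_4$. Hence no lawful matching exists.

Under the last-admitted standard, DA with backward transfers matches $\{i_2,i_3,i_6\}$ to $s_0$, $\{i_4\}$ to $s_1$, and $\{i_1,i_5\}$ to $s_2$.
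\end{example}

The last-admitted standard is anchored, because adding a score cannot raise the second lowest one. Compliance with it is exactly the Chinese requirement described in the Introduction. By Theorem~\ref{thm:main}, that requirement can be met by a strategy-proof mechanism, for any number of middle schools, without leaving a demanded seat empty.

\section{Merit-Optimality and DA Compatibility}\label{sec:merit}

Backward transfers need not be optimal. Sustaining optimal assignments in a market asks more of the standard.

\begin{definition}
A standard is \textbf{marginal} if it is anchored and $\bt(Z)$ does not depend on the $q^o$ highest elements of $Z$.
\end{definition}

A marginal standard looks only at the holders of de-reserved positions and the best rejected applicant. These are the people with whom the claimants actually compete.

\begin{theorem}\label{thm:merit}
For an institution $s$ with standard $\tau$ and at least one hard position, the following are equivalent.
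\begin{enumerate}
\item[(i)] An optimal matching exists in every market made up of $s$ and institutions with exogenous standards.
\item[(ii)] The standard $\tau$ is marginal.
\item[(iii)] The choice rule $C^F$ is DA-compatible.
\end{enumerate}
If every institution has a marginal standard, with or without hard positions, then DA with the rules $C^F$ is the unique strategy-proof mechanism that always selects an optimal matching.
\end{theorem}

The proof decomposes the forward transfer rule into $q$ contests. In contest $m$, the $m$th claimant meets the $(q+1-m)$th challenger. Under a marginal standard, a larger pool moves each loser to a contest that is no easier to win. For necessity, consider a strong newcomer who pushes an SC applicant from an original open position into a vacant SC position. The contestants are unchanged. If the cutoff rises nonetheless, a challenger who had lost can now win.

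For $q\ge2$ and at least one hard position, the two theorems classify our examples as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
Standard & Lawful matching guaranteed & Optimal matching guaranteed\\
\midrule
Exogenous & yes & yes\\
JNU & no & no\\
Class average & no & no\\
Last admitted & yes & no\\
Best rejected & yes & yes\\
\bottomrule
\end{tabular}
\end{center}
To verify the negative entries, take $|Z|=q^o+1$ and keep all scores in an interval shorter than $\lambda$, so that $\bt=\tau$. A new top score raises the JNU and class-average cutoffs. The last-admitted cutoff depends on the $q^o$th highest score.

\section{Ashoka Kumar Thakur (2008): The Bonus Rule}\label{sec:bonus}

Fix $\lambda>0$. Under the best-rejected standard, $C^F$ has a simple description (see Lemma~\ref{lem:contest}), which we call the \textbf{bonus rule}.

\smallskip
\noindent\textbf{Stage 1.} Fill the original open positions, and then the hard positions, by score.

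\noindent\textbf{Stage 2.} In each soft category $r$, add $\lambda$ to the scores of the $q^r$ best remaining members.

\noindent\textbf{Stage 3.} Admit the $q$ remaining applicants with the highest adjusted scores, breaking ties in favor of bonus recipients.
\smallskip

In Example~\ref{ex:jnu}, DA with the bonus rule matches $\{i_2,i_6,i_7\}$ to $s_0$. The best applicant rejected there scores 96, and both OBC admissions are within ten marks of her.

\subsection{Characterization}
A court might choose a benchmark outside Definition~\ref{def:standard}. It could use the scores of reserved admissions or of all applicants, and it need not be monotone. Any benchmark that lies between the best rejected score and the top score still has the following two consequences.

\begin{definition}
An assignment \textbf{respects the margin} $\lambda$ if the following hold.
\begin{enumerate}
\item[(M1)] No holder of a soft position scores more than $\lambda$ below a rejected applicant.
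\item[(M2)] If a rejected member of a soft category $r$ scores within $\lambda$ of the \textit{highest score in the pool}, then $q^r$ applicants hold category-$r$ positions.
\end{enumerate}
An assignment is \textbf{merit-efficient} if it satisfies the basic axioms and is not strictly merit-dominated by an assignment that satisfies them and fills equally many soft positions.
\end{definition}

These conditions leave wide discretion in a given pool. If the top score is 100, a challenger scores 60, and $\lambda=10$, they do not say whether a claimant with score 55 should prevail over her. Substitutability removes this discretion.

\begin{theorem}\label{thm:bonus}
Suppose that $s$ has at least one hard and one soft position.
\begin{enumerate}
\item[(a)] The bonus rule is DA-compatible, and it is the choice rule of an assignment rule that is merit-efficient and respects the margin.
\item[(b)] Let $\eta$ be any assignment rule that is merit-efficient and respects the margin, and let $C$ be its choice rule. Suppose that $C$ differs from the bonus rule on a pool in which no two scores are exactly $\lambda$ apart. Then $C$ is not substitutable. Moreover, in some market made up of $s$ and institutions with exogenous standards, no matching satisfies $\mu(s)=C(D_s(\mu))$ and is lawful elsewhere.
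\end{enumerate}
\end{theorem}

Part (b) assumes no anonymity, continuity, or monotonicity of $\eta$. The conclusion recalls \citet{Vickrey61}, where the price is set by the best losing bid. Here the cutoff must be set by the best losing score.

\subsection{Category-Specific Margins and Horizontal Reservations}
Let each soft category $r$ have its own margin $\lambda_r>0$. Let some of its positions also be earmarked for traits such as disability. As in \citet{SY22}, an applicant may have several traits but fills one position. For a set $E$ of members of $r$, let $\rho_r(E)\le q^r$ be the largest number of earmarked positions that $E$ can fill. This is the rank function of a transversal matroid. The \textbf{extended bonus rule} is computed as follows.

\smallskip
\noindent\textbf{Stage 1.} Fill the original open positions by any DA-compatible rule. Then fill each hard category from its remaining members by any DA-compatible rule. These rules may carry horizontal reservations of their own.

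\noindent\textbf{Stage 2.} In each soft category $r$, go through the remaining members in order of score. \textbf{Protect} a member if she raises $\rho_r$ of the set protected so far. If $w$ members are protected, give them an infinite bonus, and give the $q^r-w$ best of the others the bonus $\lambda_r$.

\noindent\textbf{Stage 3.} Admit the $q$ remaining applicants with the highest adjusted scores, breaking ties in favor of the larger bonus. Those with a bonus hold positions of their category, and the others hold $d$ positions.

\begin{proposition}\label{prop:hor}
The extended bonus rule is DA-compatible and admits every protected applicant. For each soft category $r$, no unprotected holder of a category-$r$ position scores more than $\lambda_r$ below a rejected applicant. If fewer than $q^r$ applicants hold category-$r$ positions, then every rejected member of $r$ scores more than $\lambda_r$ below every $d$ holder.
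\end{proposition}

\begin{remark}
Under the best-rejected standard, protected applicants must be exempt from the margin. Let $\lambda=10$, and let the only OBC position be earmarked for women. An OBC woman with score 80 obtains it ahead of an OBC man with score 88. If a general challenger with score 95 arrives and the margin applies to the woman, the position passes to the man. This violates substitutability.
\end{remark}

\section{Related Literature}\label{sec:lit}

The closest paper is \citet{AT26}, from which we take the basic axioms, the merit criterion, and forward transfers. They show that forward and backward transfers are DA-compatible under exogenous cutoffs, which is the constant case of the sufficiency parts of Theorems~\ref{thm:main} and~\ref{thm:merit}. They also show that one rule for the JNU reading is not substitutable. Example~\ref{ex:jnu} excludes every rule for that reading. Backward transfers are due to \citet{AT23}, and capacity transfers more generally to \citet{Westkamp13} and \citet{AT20}. \citet{SY22} analyze India's vertical and horizontal reservations.

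\citet{HZ26} study Chinese high school admissions without score margins. They report that Dur and coauthors distinguish fixed from dynamic score floors, and find that the former yield substitutable choice rules while the latter do not. Our theorems place the boundary elsewhere, since many endogenous cutoffs are anchored or marginal.

Rationed bonuses are not new. \citet{WZ20} study Chinese procedures that award extra points to designated students, and propose a strategy-proof mechanism for allocating this privilege. \citet{CF} study score adjustments that vary with the composition of the admitted class. Our contribution is to show that a rationed bonus is forced by a legal limit on cutoff differences that makes no mention of bonuses.

Reserves and their processing order are studied by \citet{HYY13}, \citet{EY15}, \citet{KS16}, and \citet{DKPS18}, with eligibility given in advance. Our nonexistence arguments follow the maximal-domain constructions of \citet{HM05} and \citet{HK08}. Those constructions choose a second institution's ranking freely. Lemma~\ref{lem:market} uses a de-reserved position instead, so that all institutions can share one examination.

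\section{Conclusion}\label{sec:concl}

A cutoff that responds to competition can be combined with de-reservation, merit, and truthful reporting. What matters is the point from which it is measured. Lawful matchings are guaranteed exactly when the standard is anchored, and optimal ones exactly when it is marginal. For a fixed margin such as the Court's ten marks, this leads to the bonus rule.

Two limits should be kept in mind. Our merit comparisons are made at each institution relative to its demand, so they do not rank matchings with different demands. Also, the objection in \textit{P.V. Indiresan} concerned applicants' uncertainty about their eligibility. Under the bonus rule, the size and number of bonuses are announced beforehand, but the resulting cutoff is not. Whether this gives adequate notice is a legal question. The needs of a centralized market, however, do not require cutoffs to be exogenous.

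\section{Appendix}

We begin with two observations that are used throughout.

\begin{lemma}\label{lem:basic}
\textup{(a)} If $E\subseteq E'$, then $N(E)\subseteq N(E')$. Moreover, $H(E')$ merit-dominates $H(E)$, and $K(E')$ merit-dominates $K(E)$.

\textup{(b)} Let $m\le |K(E)|$, and let $i\in E\setminus K(E)_m$ belong to a soft category $r$ that has fewer than $q^r$ members in $K(E)_m$. Then $K(E)[\theta(i)]\ge m+1$.
\end{lemma}

\begin{proof}
(a) A member of $E$ is a challenger exactly when she is general, or when she belongs to some $r$ and at least $q^r$ members of $r$ in $E$ outscore her. This persists in $E'$. If $E^r$ denotes the members of $r$ in $E$, then
\begin{equation}\label{eq:count}
K(E)[v]=\sum_{r\text{ soft}}\min\{q^r,E^r[v]\},\qquad H(E)[v]=\sum_{r\text{ hard}}\min\{q^r,E^r[v]\}.
\end{equation}
Both sums are nondecreasing in $E$.

(b) Either $i$ is a claimant, or her category has $q^r$ claimants who outscore her. In both cases, some claimant outside $K(E)_m$ scores at least $\theta(i)$.
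\end{proof}

When discussing forward transfers, we write $c_m$ for the $m$th best member of $K$ and $n_\ell$ for the $\ell$th best member of $N$.

\section*{Proof of Theorem \ref{thm:opt}}

Each $\eta_m$ satisfies the basic axioms. OA, quota-filling, and de-reservation are immediate from its stages. WCF holds because the holders of category-$r$ positions are the best members of $r$ outside $O$, and the $d$ holders are the best applicants left after Stage 2.

\begin{lemma}\label{lem:dom}
Let $\eta$ be an assignment for $A$ that satisfies the basic axioms and fills $m$ soft positions. Then $m\le|K|$, and $\eta_m$ merit-dominates $\eta$. If $\eta$ satisfies compliance, so does $\eta_m$.
\end{lemma}

\begin{proof}
Let $P$ be the holders of hard and soft positions under $\eta$, and let $P^*=H\cup K_m$. By OA, $P$ is disjoint from $O$. By \eqref{eq:count} and the capacity constraints, at most $H[v]$ hard holders and at most $\min\{m,K[v]\}$ soft holders score at least $v$. Hence $m\le|K|$ and $P[v]\le P^*[v]$ for all $v$. If $m\geq1$, the lowest soft holder under $\eta$ scores at most $\theta(c_m)$.

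If $|B|\le q$, then $\eta_m$ admits everyone and we are done. Let $|B|>q$. At most $|O|+|H|+q<|A|$ applicants are admitted under either assignment, so both reject someone. By de-reservation and WCF, the $d$ holders under $\eta$ are the best $q-m$ members of $A\setminus(O\cup P)$, and the best rejected applicant is the next one. The number of applicants admitted by $\eta$ who score at least $v$ is therefore
\[
\min\{A[v],\ O[v]+P[v]+q-m\}.
\]
The same formula holds for $\eta_m$ with $P^*$ in place of $P$. This proves domination.

Finally, $A\setminus(O\cup P)$ merit-dominates $A\setminus(O\cup P^*)$. The reference set of $\eta$ is thus weakly higher, rank by rank, than that of $\eta_m$. By (S1), the cutoff under $\eta_m$ is weakly lower, while its lowest soft holder scores weakly more.
\end{proof}

Let $\eta^F(A)=\eta_m$. It satisfies compliance by construction. To verify QFS, take a rejected applicant $i$ as in that axiom. Then $|B|>q$. By Lemma~\ref{lem:basic}(b), $c_{m+1}$ exists and $\theta(i)\le\theta(c_{m+1})$. Since $\eta_{m+1}$ violates compliance,
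\[
\theta(i)\le\theta(c_{m+1})<\tau\bigl(O\cup(B\setminus K_{m+1})_{q-m}\bigr)\le\tau\bigl(O\cup(B\setminus K_m)_{q-m}\bigr)=\tau(X),
\]
where the last inequality is (S1). So $\eta^F(A)$ is lawful.

By Lemma~\ref{lem:dom} and the maximality of $m$, a lawful assignment fills at most $m$ soft positions, and it is merit-dominated by $\eta_m$ if it fills exactly $m$. So $\eta^F(A)$ is optimal. Two optimal assignments merit-dominate each other and hence admit the same set. \qed

\section*{Proof of Theorem \ref{thm:main}}

The next lemma turns an unavoidable complementarity into nonexistence.

\begin{lemma}\label{lem:market}
Consider a requirement on the assignments of $s$. Let $A\cup\{i\}$ be a pool with $i\notin A$, and let $j\in A$. Suppose that the requirement forces $j$ to be rejected from $A$ and admitted from $A\cup\{i\}$. Suppose also that there is a reserve category $r\ne t(i)$. Then there is a market with common scores, made up of $s$ and two institutions with exogenous standards, in which no matching meets the requirement at $s$ and is lawful elsewhere.
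\end{lemma}

\begin{proof}
Add a general applicant $a$ who has the highest score and a member $b$ of $r$ who has the lowest. Institution $s_1$ has one open position and no others. Institution $s_2$ has one open position and one soft position for $r$, with a constant cutoff below $\theta(b)$. The acceptable institutions, best first, are
\[
j:\ s,s_1;\qquad b:\ s_1,s_2;\qquad i:\ s_2,s;\qquad a:\ s_2.
\]
The other members of $A$ accept only $s$. Suppose that $\mu$ meets the requirement at $s$ and is lawful elsewhere. The demand for $s$ is $A$ if $\mu(i)=s_2$, and it is $A\cup\{i\}$ otherwise.

If $\mu(j)=s$, only $b$ demands $s_1$, so she obtains it. The demand for $s_2$ is $\{a,i\}$, and OA and de-reservation force both to be admitted. The demand for $s$ is then $A$, so $j$ is rejected by $s$, a contradiction.

If $\mu(j)\ne s$, then $j$ obtains $s_1$ by OA, and the demand for $s_2$ is $\{a,i,b\}$. OA forces $a$ to be admitted and QFS forces $b$ to be admitted, so $i$ is rejected. The demand for $s$ is then $A\cup\{i\}$, so $j$ is admitted by $s$, a contradiction.
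\end{proof}

\noindent\textbf{(i) implies (ii).} Suppose that $\bt(Z)<\bt(Z\cup\{x\})$, where $p=|Z|$ satisfies $q^o+1\le p\le Q-1$. By (S2), $x>\min Z$. Since $\bt(Z)<\bt(Z\cup\{x\})\le\min Z$, we have $\tau(Z)=\bt(Z)$. Form a pool $A$ from three groups:
\begin{itemize}
\item general applicants with the scores in $Z$, the lowest of whom is $j$;
\item $Q-p+1\le q$ members of soft categories, at most $q^r$ from each $r$, with scores strictly between $\tau(Z)$ and $\bt(Z\cup\{x\})$;
\item $Q$ further general applicants who score below $j$ and above the second group.
\end{itemize}
Let $i$ be a general applicant with score $x$, and let $A'=A\cup\{i\}$.

Both pools contain more than $Q$ general applicants, so every lawful assignment rejects one. By WCF, the open class consists of the best $k$ applicants for some $k\le Q$, and the best rejected applicant is the $(k+1)$th. By de-reservation, exactly $Q-k$ members of the second group are admitted, all in soft positions.

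Suppose that $j$ is admitted from $A$. Then $k\ge p$, so a member of the second group is rejected, and the positions of her category are not all filled. She scores more than $\tau(Z)=\tau(A_p)\ge\tau(A_k)$, where the inequality is (S2). This violates QFS.

Suppose that $j$ is rejected from $A'$. Then $k\le p<Q$, so someone holds a soft position. She scores less than $\tau(Z\cup\{x\})=\tau(A'_{p+1})\le\tau(A'_{k+1})$, again by (S2). This violates compliance.

Lemma~\ref{lem:market} now gives a market with no lawful matching.

\medskip
\noindent\textbf{The rule $\eta^B$ is lawful for every standard.} This is clear if $|A|\le Q$. Let $|A|>Q$, and let $k$ be the selected level. The basic axioms follow directly from Stages 2 and 3, and the open class is $A_k$.

If $k<Q$ and someone is rejected, the reference set is weakly below $A_{k+1}$ rank by rank. Soft holders score at least $\tau(A_{k+1})$, so (S1) gives compliance. If $k=Q$, there are no soft holders.

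Take a rejected applicant $i$ as in QFS. Fewer than $q$ soft positions are held, so $k>q^o$. By Lemma~\ref{lem:basic},
\[
K(A\setminus A_{k-1})[\theta(i)]\ge K(A\setminus A_k)[\theta(i)]\ge Q-k+1.
\]
Level $k-1$ does not pass, so $\theta(i)<\tau(A_k)$, as required.

\medskip
\noindent\textbf{(ii) implies (iii).}

\smallskip
\noindent\textit{Step 1: using $\bt$ in place of $\tau$ does not change $C^B$.} A level that passes with $\tau$ passes with $\bt$. Suppose that $k<Q$ passes only with $\bt$. Then $\bt(A_{k+1})$ is the $(k+1)$th highest score in $A$, and $Q-k$ claimants outside $A_k$ reach it. Hence $k=Q-1$, and the $Q$th best applicant is the best claimant. Levels $Q-1$ and $Q$ then both admit $A_Q\cup H(A\setminus A_Q)$. We use $\bt$ from now on.

\smallskip
It suffices to compare $A$ with $A'=A\cup\{e\}$. If $|A|\le Q$, nobody is rejected from $A$, and at least $\min\{|A'|,Q\}\ge|A|$ applicants are admitted from $A'$. So let $|A|>Q$. Let $k$ and $k'$ be the selected levels, and put $E=A\setminus A_k$ and $E'=A'\setminus A'_{k'}$.

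\smallskip
\noindent\textit{Step 2: $E\subseteq E'$.} If $e\notin A'_{k+1}$, then $A'_{k+1}=A_{k+1}$. Level $k$ passes for $A'$ by Lemma~\ref{lem:basic}(a), so $k'\le k$ and $A'_{k'}\subseteq A_k$.

If $e\in A'_{k+1}$, then $A'\setminus A'_{k+1}=E$, and it suffices to show that $k'\le k+1$. This is clear if $k\ge Q-1$. Otherwise, $A'_{k+2}=A_{k+1}\cup\{e\}$, and anchoring gives $\bt(A'_{k+2})\le\bt(A_{k+1})$. At least $Q-k$ members of $K(E)$ reach the latter number, so level $k+1$ passes for $A'$.

\smallskip
\noindent\textit{Step 3: size monotonicity.} By Step 2 and Lemma~\ref{lem:basic}(a),
\[
|C^B(A)|=Q+|H(E)|\le Q+|H(E')|=|C^B(A')|.
\]

\noindent\textit{Step 4: substitutability.} Let $i$ be rejected from $A$. Then $i\in E\subseteq E'$. If $i\in N(E)$, then $i\in N(E')$ and she is rejected from $A'$. Otherwise $i\in K(E)$ and
\begin{equation}\label{eq:rank}
K(E)[\theta(i)]\ge Q-k+1.
\end{equation}
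Suppose that $i$ is admitted from $A'$. She then holds a soft position, so $K(E')[\theta(i)]\le Q-k'$. By \eqref{eq:rank} and Lemma~\ref{lem:basic}(a), $k'\le k-1$. Since level $k'$ passes for $A'$, conditions (S1) and (S2) give
\[
\theta(i)\ge\bt(A'_{k'+1})\ge\bt(A_{k'+1})\ge\bt(A_k).
\]
By \eqref{eq:rank} and Lemma~\ref{lem:basic}(a), at least $Q-k+1$ members of $K(A\setminus A_{k-1})$ score at least $\theta(i)$. Hence level $k-1\ge q^o$ passes for $A$, contradicting the choice of $k$.

\medskip
\noindent\textbf{(iii) implies (i), and the last statement.} Exogenous standards are anchored. In both cases, therefore, the rule $C^B$ of every institution is DA-compatible. DA is then strategy-proof and satisfies \eqref{eq:stable}. Since $\eta^B$ is lawful, so is the DA matching. \qed

\section*{Proof of Theorem \ref{thm:merit}}

For $m\in\{1,\dots,q\}$, \textbf{contest $m$} pairs $c_m$ with $n_\ell$, where $\ell=q+1-m$. If only one of them exists, she wins. If both exist, $c_m$ wins when
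\[
\theta(c_m)\ge\bt(O\cup N_\ell),
\]
and $n_\ell$ wins otherwise.

\begin{lemma}\label{lem:contest}
For every standard, $C^F(A)$ consists of $O$, $H$, and the winners of the contests. For the best-rejected standard, $C^F$ is the bonus rule.
\end{lemma}

\begin{proof}
If $|B|\le q$, no contest has two participants. All members of $B$ win, and both rules admit everyone.

Let $|B|>q$, and write $B_q=K_{m_0}\cup N_{q-m_0}$. For $m\le m_0$, the assignment $\eta_m$ admits $B_q$ from $B$. For $1\le m\le m_0$, we have $c_m\in B_q$, while her opponent, if any, is outside $B_q$. So $c_m$ wins, because $\bt(O\cup N_\ell)\le\theta(n_\ell)$.

For $m_0<m\le|K|$, the opponent $n_\ell$ lies in $B_q$, while $c_m$ and all lower claimants do not. Hence $\eta_m$ admits $K_m\cup N_{q-m}$ from $B$, and its reference set is $O\cup N_\ell$. It satisfies compliance exactly when $\theta(c_m)\ge\tau(O\cup N_\ell)$. Since $\theta(c_m)<\theta(n_\ell)$, this holds exactly when $c_m$ wins.

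If $c_m$ wins and $m\ge2$, then $c_{m-1}$ wins by (S2). So the claimants win contests $1,\dots,w$ for some $w\ge m_0$, and the winners are $K_w\cup N_{q-w}$. If $w>m_0$, then $\eta^F(A)=\eta_w$. If $w=m_0$, then $\eta^F(A)=\eta_m$ for some $m\le m_0$. In both cases, the admitted members of $B$ are the winners.

For the best-rejected standard, $c_m$ beats $n_\ell$ exactly when $\theta(c_m)+\lambda\ge\theta(n_\ell)$. The winners are then the $q$ members of $B$ with the highest adjusted scores.
\end{proof}

\noindent\textbf{(ii) implies (iii).} Since $|C^F(A)|=\min\{|A|,\,Q+|H|\}$ and $A\setminus O$ grows with $A$, size monotonicity follows from Lemma~\ref{lem:basic}(a).

For a set $Y$ of between 1 and $q$ scores, let $\varphi(Y)$ be the value of $\bt$ on $Y$ together with any $q^o$ higher scores. This is well defined because $\tau$ is marginal. The function $\varphi$ is nondecreasing rank by rank and satisfies $\varphi(Y)\le\min Y$. By anchoring, $\varphi(Y')\le\varphi(Y)$ whenever $Y\subseteq Y'$.

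Let $A\subseteq A'$, and use primes for objects computed from $A'$. By Lemma~\ref{lem:basic}(a), $N\subseteq N'$ and $K'$ merit-dominates $K$. Let $i$ be rejected from $A$. Then $i\in K'\cup N'$. In each case below, $m+\ell=m'+\ell'=q+1$.

\smallskip
\noindent\textit{Case 1: $i=n_\ell$.} Then $i=n'_{\ell'}$ with $\ell'\ge\ell$ and $N_\ell\subseteq N'_{\ell'}$. If $\ell'>q$, she is rejected. Otherwise she lost to $c_m$ in $A$, and $m'\le m$. Hence
\[
\theta(c'_{m'})\ge\theta(c_m)\ge\varphi(N_\ell)\ge\varphi(N'_{\ell'}),
\]
and she loses again.

\smallskip
\noindent\textit{Case 2: $i=c_m=c'_{m'}$.} Then $m'\ge m$, so $\ell'\le\ell$. She lost to $n_\ell$ in $A$, so
\[
\theta(i)<\varphi(N_\ell)\le\varphi(N_{\ell'})\le\varphi(N'_{\ell'}),
\]
and she loses again.

\smallskip
\noindent\textit{Case 3: $i=c_m=n'_{\ell'}$.} Since $\theta(i)<\varphi(N_\ell)\le\theta(n_\ell)$, we have $\ell'>\ell$. If $\ell'>q$, she is rejected. Otherwise $1\le m'<m$, so $\theta(c'_{m'})>\theta(i)\ge\varphi(N'_{\ell'})$, and she loses again.

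\smallskip
Thus $C^F$ is substitutable. This argument did not use a hard position.

\medskip
\noindent\textbf{(iii) implies (i), and the last statement.} Exogenous standards are marginal, so in both cases every rule $C^F$ is DA-compatible. By Theorem~\ref{thm:opt}, a matching is optimal exactly when it satisfies \eqref{eq:stable} for these rules. The claims follow from the facts recalled in Section~\ref{sec:model}.

\medskip
\noindent\textbf{(i) implies (ii).} Optimal matchings are lawful, so $\tau$ is anchored by Theorem~\ref{thm:main}. Suppose that $\bt(U^1\cup Y)\ne\bt(U^2\cup Y)$, where $1\le|Y|\le q$ and $U^1,U^2$ are sets of $q^o$ scores above $Y$.

Fix a set of $q^o$ scores above both $U^1$ and $U^2$. It can be reached from either one in $q^o$ steps, each of which replaces the lowest score by a new highest score. Some step changes $\bt$, and by (S1) it raises $\bt$. So there are a set $U$ of $q^o$ scores above $Y$ and a score $x>\max U$ such that $U^+=(U\setminus\{\min U\})\cup\{x\}$ satisfies
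\[
\bt(U\cup Y)<\bt(U^+\cup Y)\le\min Y.
\]

Let $m=q+1-|Y|$. Form a pool $A$ from three groups:
\begin{itemize}
\item one member of a hard category with positive capacity, with score $\min U$;
\item general applicants with the other scores in $U\cup Y$, the lowest of whom is $j$;
\item $m$ members of soft categories, at most $q^r$ from each $r$, with scores strictly between $\bt(U\cup Y)$ and $\bt(U^+\cup Y)$.
\end{itemize}
Let $i$ be a general applicant with score $x$. Her arrival moves the hard-category applicant from $O$ to $H$ and leaves $K$ and $N$ unchanged. In both pools, $j$ meets $c_m$. She loses in $A$ and wins in $A\cup\{i\}$. By Theorem~\ref{thm:opt} and Lemma~\ref{lem:contest}, optimality forces both outcomes. Lemma~\ref{lem:market} gives a market with no optimal matching. \qed

\section*{Proof of Theorem \ref{thm:bonus}}

(a) By Lemma~\ref{lem:contest}, the bonus rule is the choice rule of $\eta^F$ for the best-rejected standard. That standard is marginal, so the rule is DA-compatible. Merit-efficiency follows from Lemma~\ref{lem:dom}. Compliance is (M1), and QFS implies (M2).

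\medskip
(b) If $C$ is not substitutable, then adding a single applicant to some pool causes a rejected applicant to be admitted. There are at least two reserve categories, so Lemma~\ref{lem:market} supplies the required market. It remains to show that a substitutable $C$ agrees with the bonus rule on every pool in which no two scores are exactly $\lambda$ apart.

\smallskip
\noindent\textit{Step 1: reduction to one contest.} By merit-efficiency and Lemma~\ref{lem:dom}, $C(A)$ is always the admitted set of some $\eta_m$. So $C(A)=A$ if $|B|\le q$. Otherwise, $C(A)=O\cup H\cup K_w\cup N_{q-w}$ for some $w$ with $w\le|K|$ and $q-w\le|N|$, and admitted challengers outscore all rejected applicants. In particular, an unopposed contestant is admitted, and
\begin{equation}\label{eq:one}
\text{of two applicants paired in a contest, $C$ admits exactly one.}
\end{equation}

Let claimant $c$ and challenger $n$ be paired in a pool $A$. If $\theta(c)+\lambda<\theta(n)$, then $C$ admits $n$. Otherwise $c$ would hold a soft position by WCF, in violation of (M1). We must show that $C$ admits $c$ if $\theta(c)+\lambda>\theta(n)$. Suppose instead that it rejects $c$ and admits $n$. Then
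\[
\theta(c)<\theta(n)<\theta(c)+\lambda .
\]

\noindent\textit{Step 2: isolating the contest.} Add a general applicant $j$ with $\theta(n)<\theta(j)<\theta(c)+\lambda$ who ranks immediately above $n$. Also add a set $L$ of $q$ applicants, $q^r$ from each soft category $r$, with scores strictly between $\theta(j)-\lambda$ and $\theta(c)$.

These additions change neither $O$ nor the rank of $c$ among the claimants, and $j$ takes the former rank of $n$ among the challengers. So $c$ is now paired with $j$. By substitutability, $c$ is still rejected. By \eqref{eq:one}, $j$ is admitted. By substitutability again, $j$ is admitted from the smaller pool $O\cup\{j\}\cup L$.

In this pool, the claimants are $L$ and the only challenger is $j$. She is paired with the lowest member $b$ of $L$, so $b$ is rejected. Note that $\theta(j)<\theta(b)+\lambda$.

\smallskip
\noindent\textit{Step 3: lowering the open class.} Choose members $h_1,\dots,h_{q^o}$ of a hard category with positive capacity. Let their scores be decreasing, above $\theta(j)$, below $\theta(b)+\lambda$, and below every score in $O$. For $0\le k\le q^o$, define
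\[
A^k=O_{q^o-k}\cup\{h_1,\dots,h_k\}\cup\{j\}\cup L .
\]
Step 2 shows that $b$ is rejected from $A^0$. Suppose that she is rejected from $A^{k-1}$. By substitutability, she is rejected from $A^{k-1}\cup\{h_k\}$. In that pool $H=\{h_k\}$, so $b$ is still paired with $j$, and $j$ is admitted by \eqref{eq:one}. By substitutability, $j$ is admitted from the subset $A^k$. There too she is paired with $b$, so $b$ is rejected from $A^k$.

By induction, $b$ is rejected from $A^{q^o}$. The highest score in this pool is $\theta(h_1)<\theta(b)+\lambda$. The pool contains exactly $q^{t(b)}$ members of the category of $b$, so the positions of that category are not all filled. This contradicts (M2). \qed

\section*{Proof of Proposition \ref{prop:hor}}

At most $q$ applicants are protected, so all of them are admitted. An unprotected holder of a category-$r$ position has an adjusted score at least as high as the score of any rejected applicant. This gives the bound $\lambda_r$.

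Suppose that fewer than $q^r$ applicants hold category-$r$ positions and that a member $i$ of $r$ is rejected. Either $i$ has the bonus $\lambda_r$, or $q^r$ members of $r$ have bonuses and one of them is rejected. In both cases, a rejected applicant with the bonus $\lambda_r$ scores at least $\theta(i)$. Every $d$ holder beats her without a bonus, and so scores more than $\theta(i)+\lambda_r$.

For DA-compatibility, fix $A\subseteq A'$. Multiplying every $\lambda_r$ by $1+\varepsilon$ for a small $\varepsilon>0$ reproduces the tie-breaking on both pools. We may therefore assume that finite adjusted scores are distinct within each pool. An applicant left after Stage 1 is then rejected exactly when more than $q$ of those left have an adjusted score at least as high as hers.

The Stage 1 rules are substitutable, so the set left after the open positions grows with the pool, and so does the set left after the hard positions. These rules are also size monotonic, so the number admitted in Stage 1 weakly increases. Stage 3 admits $q$ of those left, or all of them if there are fewer. This proves size monotonicity.

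Fix a soft category $r$. Let $E$ be its members left after Stage 1, let $W$ be those protected, and let $E^{\ge v}$ be the members of $E$ who score at least $v$. The greedy construction makes $W\cap E^{\ge v}$ a basis of $E^{\ge v}$. Hence
\[
f_E(v):=|W\cup E^{\ge v}|=\rho_r(E)+\bigl(|E^{\ge v}|-\rho_r(E^{\ge v})\bigr).
\]
Rank and nullity are nondecreasing set functions, so $f_E(v)$ is nondecreasing in $E$.

An applicant is unprotected exactly when she is spanned by the members of $E$ who outscore her, and this persists when $E$ grows. An unprotected applicant $i$ receives $\lambda_r$ exactly when $f_E(\theta(i))\le q^r$. Therefore no applicant's adjusted score rises when the pool grows.

On the other hand, the number of members of $E$ with adjusted score at least $v\in\mathbb R$ is
\[
\max\bigl\{f_E(v),\ \min\{q^r,f_E(v-\lambda_r)\}\bigr\},
\]
which is nondecreasing in $E$. The corresponding count for applicants outside the soft categories is also nondecreasing. Thus, if more than $q$ applicants reach the adjusted score of $i$ in $A$, more than $q$ reach her adjusted score in $A'$. This proves substitutability. \qed

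\end{document}
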